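# Two-row Springer fibres in quiver varieties: a dimension count and walks in a tree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Im, Lai and Wilbert proved that, under Maffei's isomorphism, the irreducible components of a two-row Springer fibre are cut out by kernel relations on quiver representations. We give a short proof. The representation attached to a flag $F$ is $(\ker x^i/F_i)_i$, and one dimension count turns each kernel relation into the corresponding cup relation. We also prove their type D folding theorem, with some necessary corrections to its printed form, by regarding flags as walks in a tree.

## 1. Introduction

**Known results.** Fung [F] and Stroppel and Webster [SW] described the components of two-row Springer fibres by cup diagrams. Maffei [Ma] identified type A quiver varieties with Slodowy varieties. The main theorem of Im, Lai and Wilbert [ILW1, Theorem A] describes the components on the quiver side.

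Their proof computes kernels of products of block matrices. It then uses stability and an analysis by "hook size" to show that certain paths act nontrivially. The later version [ILW2] also proceeds from explicit solutions of Maffei's matrix equations.

In type D, Ehrig and Stroppel [ES] labelled the components by marked cup diagrams. Henderson and Licata [HL] realised the Slodowy variety in the fixed locus of a diagram involution. Theorem B of [ILW1] computes the fixed points in each symmetric type A component. The resulting equations for the type D components were reproved without quivers in [ILW3], by an induction with three main cases.

**What is new.** The theorems are those of Im, Lai and Wilbert. The contribution here is their proofs.

- We compute the *inverse* of Maffei's map on the Springer fibre, which requires solving no equations. The matrix products and the hook analysis are then replaced by one application of rank–nullity (Lemma 2). This treats each cup separately, without using the rest of the diagram.
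- In type D, we show that the involution reverses a walk in a tree and applies an automorphism of the tree. Every second vertex of the fixed subtree has valence two, and the markers record the binary choices at these vertices. This gives both the folding theorem and the list of components.

We use two outside results: Maffei's theorem, which defines the map in the statement, and the fact that the Bruhat–Tits graph of rank two lattices is a tree. We use no lemma from [ILW1–3], no comparison theorem from [HL], and no prior count of components. The theorem of Fung and Stroppel–Webster is reproved in §4.

Theorem A is proved exactly as formulated in [ILW1, §3]. Theorem B is not literally correct as printed there. The corrections, and the reasons they are needed, are in §7.

**Sources of the ideas.** The description of the core of a quiver variety by submodules or quotients of a fixed module goes back to Lusztig [L]; see also [ST]. For rectangular Jordan types it is compared with Springer fibres in [DEKM, §3.5]. Lattice models appear in [MV, CK], and their interpretation as configurations in a building in [FKK].

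## 2. The main theorem

All varieties are complex and reduced. Fix $1\le k\le n-k$; for $k=0$ the Springer fibre is a point.

**Flags.** Let $u$ range over two symbols $e,f$, with $\ell(e)=n-k$ and $\ell(f)=k$. Let $W$ have basis $u_h$, $1\le h\le \ell(u)$. Define $xu_h=u_{h-1}$ and $xu_1=0$. The Springer fibre $\mathcal B$ consists of the complete flags $F$ in $W$ with $xF_i\subseteq F_{i-1}$.

A *cup diagram* partitions $1,\dots,n$ into pairs $(i,j)$ with $i<j$, called cups, and singletons, called rays. Cups do not cross, and no ray lies between the ends of a cup. The *size* $\delta=(j-i+1)/2$ of a cup is the number of cups contained in $[i,j]$.

For a diagram $a$ with $k$ cups, define $K^a\subseteq\mathcal B$ by

$$F_j=x^{-\delta}F_{i-1}\quad\text{for each cup }(i,j)\text{ of size }\delta, \tag{1}$$

$$F_i=F_{i-1}\oplus\mathbb Ce_{i-c}\quad\text{for each ray }i\text{ with }c\text{ cups to its left}. \tag{2}$$

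Here $x^{-\delta}$ denotes the preimage in $W$.

**Quiver representations.** Grade $D=\mathbb Ce\oplus\mathbb Cf$ by placing $u$ in degree $\ell(u)$. Let $V=\bigoplus_{i=0}^nV_i$ with $\dim V_i=\min(i,k,n-i)$. A *representation* consists of maps $A_i:V_i\to V_{i+1}$ and $B_i:V_{i+1}\to V_i$, and graded maps $\Gamma:D\to V$ and $\Delta:V\to D$, such that
$$BA-AB=\Gamma\Delta.$$
It is *stable* if $\Gamma(D)$ generates $V$ under $A$ and $B$. The quiver variety $M$ is the variety of stable representations modulo $\prod_i GL(V_i)$. Its *core* $\mathcal L$ is the locus $\Delta=0$. Define $M^a\subseteq\mathcal L$ by

$$\ker B^\delta=\ker A^\delta\ \text{ on }V_{i-1+\delta}\quad\text{for each cup }(i,j)\text{ of size }\delta. \tag{3}$$

**Maffei's isomorphism.** Maffei [Ma, Theorem 8, Definition 16, Lemma 18] constructs an isomorphism $\varphi$ from $M$ to the Slodowy variety of $x$. The latter is a variety of pairs (nilpotent operator, flag), and it contains $\mathcal B$ as $\{x\}\times\mathcal B$. We recall the definition of $\varphi$ at a point with $\Delta=0$.

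Put $D'_i=\langle u_h:1\le h\le\ell(u)-i\rangle$ and $\tilde V_i=V_i\oplus D'_i$, so that $\tilde V_0=W$ and $\tilde V_n=0$. There are unique maps $\tilde A_i:\tilde V_i\to\tilde V_{i+1}$ and $\tilde B_i:\tilde V_{i+1}\to\tilde V_i$ satisfying $\tilde B_i\tilde A_i=\tilde A_{i-1}\tilde B_{i-1}$ for $0<i<n$ and the following conditions.

- **(M1)** They restrict to $A_i$ and $B_i$ on $V$. The $V$-component of $\tilde A_iu_1$ is $B^{\ell(u)-i-1}\Gamma u$. The $V$-components of $\tilde A_iu_h$ for $h>1$, and of all $\tilde B_iu_h$, vanish.
- **(M2)** The $D'$-to-$D'$ blocks of $\tilde A_i$ and $\tilde B_i$ agree in certain entries with the shift $u_h\mapsto u_{h-1}$ and the inclusion $u_h\mapsto u_h$, respectively. These are the entries from $u'_{h'}$ to $u_h$ for which $h'-h-\min(0,\ell(u')-\ell(u))$ is at least $1$ (for $\tilde A_i$) or at least $0$ (for $\tilde B_i$).
- **(M3)** The $D'_i$-to-$D'_i$ block of $\tilde B_i\tilde A_i$, minus the shift, commutes with $u_h\mapsto h(\ell(u)-i-h)u_{h+1}$.

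The value of $\varphi$ is then $\big(\tilde B_0\tilde A_0,\ (\ker\tilde A_{i-1}\cdots\tilde A_0)_i\big)$.

> **Theorem A.** The map $\varphi$ restricts to isomorphisms $\mathcal L\cong\mathcal B$ and $M^a\cong K^a$, for every diagram $a$ with $k$ cups. The $M^a$ and the $K^a$ are the irreducible components of $\mathcal L$ and $\mathcal B$, respectively.

## 3. Proof of Theorem A

Put $N_i=\ker x^i$. Then
$$\dim N_i=\min(i,k)+\min(i,n-k)=i+\dim V_i .$$
Every $F\in\mathcal B$ has $F_i\subseteq N_i$. Define $s(F)$ by

$$V_i=N_i/F_i,\qquad A\text{ induced by inclusion},\qquad B\text{ induced by }x,\qquad \Gamma u=[u_{\ell(u)}],\qquad\Delta=0.$$

Both $AB$ and $BA$ are induced by $x$, so $s(F)$ is a representation. It is stable because the class of $u_h$ in $V_i$ is $A^{i-h}B^{\ell(u)-h}\Gamma u$.

**Lemma 1.** *The map $s:\mathcal B\to\mathcal L$ is onto, and $\varphi(s(F))=(x,F)$.*

*Proof.* Take a point of $\mathcal L$, and define $\pi_i:N_i\to V_i$ by
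$$\pi_i(u_h)=A^{i-h}B^{\ell(u)-h}\Gamma u .$$
Since $A$ and $B$ commute and $B^{\ell(u)}\Gamma u\in V_0=0$, we have $A\pi_i=\pi_{i+1}|_{N_i}$ and $B\pi_{i+1}=\pi_ix$. The images of the $\pi_i$ thus form a subrepresentation containing $\Gamma(D)$. By stability each $\pi_i$ is onto, so $F_i=\ker\pi_i$ has dimension $i$. The same two identities show that $F\in\mathcal B$ and that the $\pi_i$ identify $s(F)$ with the given point.

Now let $F\in\mathcal B$. The vectors $u_h$ with $h>i$ span a complement to $N_i$. We may therefore identify $\tilde V_i=N_i/F_i\oplus D'_i$ with $W/F_i$, sending $u_h\in D'_i$ to $[u_{h+i}]$. Let $\tilde A_i:W/F_i\to W/F_{i+1}$ be the projection, and let $\tilde B_i$ be induced by $x$.

Both composites of these maps are induced by $x$, and on $V$ the maps restrict to $A_i$ and $B_i$. On $D'$ they are
$$\tilde A_iu_1=[u_{i+1}]=B^{\ell(u)-i-1}\Gamma u,\qquad \tilde A_iu_h=u_{h-1}\ \ (h>1),\qquad \tilde B_iu_h=u_h .$$
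So (M1) holds, (M2) holds in every entry, and the difference in (M3) is zero. By uniqueness these are Maffei's maps, and they give $(x,F)$. ∎

**Lemma 2.** *Let $1\le i<j\le n$ with $j-i+1=2\delta$ for an integer $\delta\le k$. A flag $F\in\mathcal B$ satisfies (1) for $(i,j)$ if and only if $s(F)$ satisfies (3) for $(i,j)$.*

*Proof.* Put $r=i-1+\delta$, and note that $x^{-\delta}F_{i-1}\subseteq N_r$. On $V_r=N_r/F_r$,
$$\ker B^\delta=(x^{-\delta}F_{i-1})/F_r,\qquad \ker A^\delta=(F_j\cap N_r)/F_r .$$
So (3) says that $x^{-\delta}F_{i-1}=F_j\cap N_r$, which follows from (1).

Conversely, this equality gives $N_\delta\subseteq F_j$. As $\dim N_\delta=2\delta$, the $x$-stable space $x^\delta F_j$ has dimension $j-2\delta=i-1$. It is therefore killed by $x^{i-1}$. Hence $F_j\subseteq N_r$, and (1) follows. ∎

**Lemma 3.** *The cup relations (1) of $a$ imply its ray relations (2).*

*Proof.* A cup $(i,j)$ gives $x^\delta F_j\subseteq F_{i-1}$, and a ray $i$ gives $xF_i\subseteq F_{i-1}$. Fix a ray $i$ with $c$ cups to its left. Composing these inclusions over the rays and outermost cups on each side of $i$ gives
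$$x^{i-1-c}F_{i-1}=0,\qquad x^{n-i-(k-c)}W\subseteq F_i .$$
The first shows that $e_{i-c}\notin F_{i-1}$. The second, applied to $e_{n-k}$, shows that $e_{i-c}\in F_i$. ∎

The three lemmas give $\varphi(\mathcal L)=\mathcal B$ and $\varphi(M^a)=K^a$. Since $\varphi$ is an isomorphism, so are these restrictions. The $K^a$ are the components of $\mathcal B$ by [F, SW], or by Proposition 4 below. This proves Theorem A. ∎

## 4. Flags as walks in a tree

Let $R=\mathbb C[[x]]$ and $E=\mathbb C((x))e\oplus\mathbb C((x))f$. Write $u_h=x^{-h}u$ and normalise $\det(e,f)=1$. A *lattice* is a free $R$-submodule $L\subset E$ of rank two. Define its degree by $\det(L,L)=x^{-\deg L}R$. Then $\dim L'/L=\deg L'-\deg L$ whenever $L\subseteq L'$.

The vertices of the Bruhat–Tits tree $T$ are the classes $[L]$ of lattices modulo powers of $x$. The neighbours of $[L]$ are the classes $[L']$ with $L\subsetneq L'\subsetneq x^{-1}L$, so they form a $\mathbb P^1$. This graph is a tree [Se, Chapter II, §1].

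Put $L_0=Re\oplus Rf$ and $L_n=Re_{n-k}\oplus Rf_k$, so that $W=L_n/L_0$. The geodesic from $o=[L_0]$ to $o'=[L_n]$ has vertices
$$o_t=[Re_t\oplus Rf],\qquad 0\le t\le n-2k.$$
A flag $F\in\mathcal B$ is a chain of lattices $L_i$ of degree $i$, with $F_i=L_i/L_0$. Equivalently, it is a walk $p_i=[L_i]$ of length $n$ from $o$ to $o'$, since a lattice is determined by its class and degree.

Relation (1) reads $L_j=L_n\cap x^{-\delta}L_{i-1}$. Both $L_j$ and $x^{-\delta}L_{i-1}$ have degree $j$, so

$$\text{(1) holds for }(i,j)\iff p_{i-1}=p_j. \tag{4}$$

Say that a walk in a tree *obeys* a cup diagram if $p_{i-1}=p_j$ for every cup $(i,j)$. Deleting these closed subwalks leaves its *skeleton*, a walk with the same ends and one step for each ray.

Every walk in a tree obeys some diagram for which its skeleton is a geodesic. Indeed, as long as two consecutive steps are inverse to each other, delete them and join their indices by a cup.

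Following [ILW1], an *iterated $\mathbb P^1$-bundle of length $r$* is a point if $r=0$. For $r>0$ it is a locally trivial bundle over $\mathbb P^1$ whose fibre is such a variety of length $r-1$. We use the Zariski topology. These varieties are smooth, complete and irreducible of dimension $r$.

**Proposition 4.** *The $K^a$ are distinct iterated $\mathbb P^1$-bundles of length $k$, and they cover $\mathcal B$. Hence they are its irreducible components.*

*Proof.* By Lemma 3 and (4), $K^a$ consists of the walks from $o$ to $o'$ that obey $a$. The deletion procedure shows that these sets cover $\mathcal B$.

The skeleton of a walk in $K^a$ has length $n-2k$, so it is the geodesic. Such walks are therefore built from left to right:

- at the $t$-th ray, step to $o_t$;
- at the left end $i$ of a cup, step to any neighbour;
- at its right end $j$, return to $p_{i-1}$, which is possible because the inner cups give $p_{j-1}=p_i$.

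Thus the left ends are exactly the steps not determined by the preceding ones. So $K^a$ determines the left ends, and they determine $a$.

Let $X\subseteq K^a$ be obtained by fixing an initial segment of the free choices, and let $(i,j)$ be the cup of the next free choice. Then $p_{i-1}=[L]$ is constant on $X$. An $R$-basis of $L$ gives an action of $G=GL_2(\mathbb C)$ on lattices that fixes $p_{i-1}$ and is transitive on its neighbours.

Let $G$ act on $X$ by moving only $p_i,\dots,p_j$. This action is algebraic, and the morphism $X\to\mathbb P^1$, $p\mapsto p_i$, is equivariant. Local sections of $G\to\mathbb P^1$ therefore trivialise it. Its fibres are obtained by fixing one more choice, so induction completes the proof. ∎

## 5. The type D theorem

Let $n=2m$ and $d=m-k$. Assume that $d=0$ or that $k$ is odd; these are the two-row Jordan types in type D.

**The form.** Define a nondegenerate symmetric form $\beta$ on $W$ as follows, with all other pairings of basis vectors zero.

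- If $d=0$, put $\beta(e_i,f_{m+1-i})=(-1)^{i-1}$.
- If $d>0$, put $\beta(e_i,e_{n-k+1-i})=(-1)^{d-i}$ and $\beta(f_i,f_{k+1-i})=(-1)^{i-1}$.

Then $x$ is skew-adjoint. The type D Springer fibre $\mathcal B^D$ is the fixed locus in $\mathcal B$ of the involution $\theta(F)_i=F_{n-i}^\perp$.

**The diagram involution.** If $d=0$, let $\sigma e=e$ and $\sigma f=(-1)^kf$. If $d>0$, let $\sigma$ exchange $e$ and $f$ in $D$. Put $\epsilon_i=1$ for $i<m$ and $\epsilon_i=-1$ for $i\ge m$. The involution $\Theta$ of $M$ replaces $V_i$ by $V_{n-i}$ and sets
$$A'_i=-\epsilon_iB_{n-1-i},\qquad B'_i=\epsilon_iA_{n-1-i},\qquad \Gamma'=\Gamma\sigma,\qquad\Delta'=\sigma\Delta .$$
This is the involution of [HL]. There the quiver is oriented towards its middle vertex, which amounts to using the variables $A_i$ and $\epsilon_iB_i$.

**Marked diagrams.** A *marked diagram* $\dot a$ is a cup diagram on $m$ points with $\lfloor k/2\rfloor$ cups. A marker is allowed on the rightmost ray, and on each outermost cup to the right of all rays. There are $d+1$ rays if $k$ is odd, and none if $k$ is even.

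Define $K^{\dot a}\subseteq\mathcal B^D$ by the flag relations of [ILW1, §§6.2–6.3]:

- **(D1)** An unmarked cup imposes (1).
- **(D2)** A marked cup $(i,j)$ of size $\delta$ imposes $F_{i-1}+x^\delta F_j=F_i$ and $x^{m-j}F_j^\perp=F_j$.
- **(D3)** Let $i$ be the $t$-th ray, with $c$ cups to its left. If $t\le d$, then $F_i=\langle e_1,\dots,e_{c+t},f_1,\dots,f_c\rangle$. If $t=d+1$, then $F_i=\langle e_1,\dots,e_{c+d},f_1,\dots,f_c,x^{-c-1}w\rangle$.

In (D3), $w=w_\circ$ for an unmarked ray and $w=w_\bullet$ for a marked ray, where in $E$
$$(w_\circ,w_\bullet)=(e,\ f)\ \text{ if }d=0,\qquad (w_\circ,w_\bullet)=(f-e_d,\ f+e_d)\ \text{ if }d>0 .$$

**Folding.** Let $a$ be a diagram on $n$ points with $k$ cups that is symmetric under $i\mapsto n+1-i$. Its cups crossing the axis have the form $(h,n+1-h)$. Let $h_1<\dots<h_r$ be their left ends; then $r\equiv k\pmod 2$.

Keep the left half of $a$. Join $h_r$ to $h_{r-1}$, then $h_{r-2}$ to $h_{r-3}$, and so on, leaving $h_1$ as a ray if $r$ is odd. Mark any subset of the new cups and the new ray. The resulting $2^{\lceil r/2\rceil}$ diagrams are the *foldings* of $a$. In the language of [ILW1], they are the diagrams that unfold to $a$.

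> **Theorem B.**
>
> (a) On $\mathcal L$ we have $\varphi\Theta=\theta\varphi$. Hence $\varphi$ restricts to an isomorphism $\mathcal L^\Theta\cong\mathcal B^D$.
>
> (b) The $K^{\dot a}$ are distinct iterated $\mathbb P^1$-bundles of length $\lfloor k/2\rfloor$.
>
> (c) For symmetric $a$, the map $\varphi$ restricts to an isomorphism $(M^a)^\Theta\cong\bigsqcup K^{\dot a}$, where $\dot a$ runs over the foldings of $a$.
>
> (d) For every $a$ there is a symmetric $b$ with $(M^a)^\Theta\subseteq(M^b)^\Theta$.
>
> Consequently $\mathcal L^\Theta\cong\bigcup_{\dot a}K^{\dot a}$, and the $K^{\dot a}$ are the irreducible components of $\mathcal B^D$.

## 6. Proof of Theorem B

### Proof of (a)

Define an involution $\tau$ of $E$, semilinear for the substitution $x\mapsto-x$, by
$$\tau e=e,\quad \tau f=(-1)^kf\quad(d=0),\qquad\qquad \tau e_d=f,\quad\tau f=e_d\quad(d>0).$$
It preserves $Q=Re_d\oplus Rf$, and hence preserves degrees. It also satisfies $\tau L_n=x^{-m}L_0$. So it acts on $T$, exchanging $o$ and $o'$ and fixing their midpoint $q=o_d=[Q]$.

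Evaluation on basis vectors shows that
$$\beta(v,v')=\text{the coefficient of }x^{-m-1}\text{ in }\det(v',\tau v).$$
Suppose $L_0\subseteq L\subseteq L_n$ and $\deg L=i$. Since $x^{n-i}L_n\subseteq L\subseteq x^{-i}L_0$, the lattice $x^{i-m}\tau L$ also lies between $L_0$ and $L_n$. It has degree $n-i$, and $\det(x^{i-m}\tau L,\tau L)=x^{-m}R$. It therefore represents $(L/L_0)^\perp$. Thus $\theta(F)$ has lattices and walk

$$L'_i=x^{m-i}\tau L_{n-i},\qquad p'_i=\tau p_{n-i}. \tag{5}$$

The spaces of $s(F)$ are $V_i(F)=(x^{-i}L_0\cap L_n)/L_i$. By (5), the map
$$g_i=(-1)^{\max(i,m)}x^{m-i}\tau$$
induces an isomorphism $V_{n-i}(F)\to V_i(\theta F)$. Directly from the definitions,
$$g_i=-\epsilon_i\,g_{i+1}x,\qquad xg_{i+1}=\epsilon_i\,g_i,\qquad g_{n-\ell(u)}\,u_{\ell(u)}=(\sigma u)_{n-\ell(u)} .$$
These identities say that $g$ intertwines the maps $A$, $B$ and $\Gamma$, respectively, of $\Theta s(F)$ and $s(\theta F)$. Lemma 1 now gives (a). ∎

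### The fixed subtree

Let $S$ be the subtree of $T$ fixed by $\tau$. By (5), a point of $\mathcal B^D$ is the same as a *half-walk* $p_0,\dots,p_m$ with $p_0=o$ and $p_m\in S$.

If $[L]\in S$, then $\tau L=L$ by degree. Lifting an eigenbasis of $L/xL$ gives an $R$-basis $v,w$ of $L$ with $\tau v=\pm v$ and $\tau w=\pm w$. There are two cases.

- If the signs agree, all neighbours of $[L]$ are fixed. Call $[L]$ *thick*.
- If the signs differ, exactly two neighbours are fixed. Call $[L]$ *thin*.

Every fixed neighbour has the form $[Rx^{-1}v\oplus Rw]$ for some such basis, and passing to it changes one sign. So **thick and thin vertices alternate in $S$.**

The vertex $q$ is thick if $k$ is even. If $k$ is odd it is thin, with fixed neighbours $q_\circ=[Q+Rx^{-1}w_\circ]$ and $q_\bullet=[Q+Rx^{-1}w_\bullet]$.

### Proof of (b)

We translate the relations into conditions on half-walks. By (4), (D1) says $p_j=p_{i-1}$. Relation (D3) says that the $t$-th ray steps to $o_t$ for $t\le d$, and that the last ray steps to $q_\circ$ or $q_\bullet$ according to its marking.

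Inside a marked cup $(i,j)$ all cups are unmarked, so $x^{\delta-1}L_{j-1}=L_i$. Hence $x^\delta L_j$ and $L_{i-1}$ both have codimension one in $L_i$, and the first equation of (D2) says that they differ. By (5), the second equation reads $\tau L_j+L_0=L_j$, which by degree means $\tau L_j=L_j$. So (D2) says
$$p_j\ne p_{i-1}\quad\text{and}\quad p_j\in S .$$

Now build the half-walk from left to right, as in Proposition 4. After the last ray, or at the start if there are no rays, we are at a thick vertex. Each later outermost cup $(i,j)$ begins with an arbitrary step to a vertex $p_i=p_{j-1}$, which is necessarily thin. It ends at one of the two fixed neighbours of $p_i$: at $p_{i-1}$ if the cup is unmarked, and at the other one if it is marked. Both are thick, so the process continues, and $p_m\in S$ automatically.

Thus each left end of a cup gives a free choice in $\mathbb P^1$, and all other steps are forced. The free steps determine the underlying diagram, and the forced steps then determine the markers. So the $K^{\dot a}$ are distinct.

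The bundle argument of Proposition 4 applies to half-walks, with one change at a marked cup $(i,j)$. There $p_{i-1}$ is thick, so we choose a basis on which $\tau$ acts by a single sign. Then $G$ commutes with $\tau$, and we let it move all of $p_i,\dots,p_m$. This preserves the relations, because the cup is outermost and no ray follows it. ∎

### Proof of (c)

By Theorem A and (a), we must compute $K^a\cap\mathcal B^D$. Let $a'$ be the left half of $a$, with $h_1,\dots,h_r$ regarded as rays. Its rays are $d$ rays of $a$, followed by $h_1,\dots,h_r$.

On $\mathcal B^D$ we have $p_{n-i}=\tau p_i$. So a cup and its mirror image impose the same condition, and a crossing cup $(h,n+1-h)$ imposes $p_{h-1}\in S$. Hence $K^a\cap\mathcal B^D$ consists of the half-walks obeying $a'$ whose skeleton $z_0,\dots,z_{d+r}$ satisfies
$$z_d,\dots,z_{d+r}\in S .$$

A fixed vertex within distance $d$ of $o$ is also within distance $d$ of $o'$, so it is $q$. The condition therefore says that the skeleton follows $o_0,\dots,o_d=q$ and then takes $r$ arbitrary steps in $S$.

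If $r$ is odd, then $q$ is thin, and the first of these steps goes to $q_\circ$ or to $q_\bullet$. For either parity, the remaining steps come in pairs, from a thick vertex through a thin one to a thick one. Each pair either returns to its start or goes on to the other fixed neighbour.

By the proof of (b), these mutually exclusive alternatives define exactly the $K^{\dot a}$ for the foldings of $a$. Each $K^{\dot a}$ is complete, hence closed, so this is a disjoint union of varieties. ∎

### Proof of (d)

We may assume that $Y=K^a\cap\mathcal B^D$ is nonempty. Every walk in $Y$ obeys both $a$ and its mirror image $\bar a$.

Start with the path on vertices $0,\dots,n$. Identify $i-1$ with $j$ for each cup $(i,j)$ of $a$ and of $\bar a$, merging parallel edges. If inner cups are treated first, then $i$ and $j-1$ are already identified at that moment. So each operation is trivial or identifies two neighbours of one vertex, and the result is a tree $T'$.

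Let $P_0,\dots,P_n$ be the image of the path in $T'$. Every walk in $Y$ is the image of $P$ under a graph map $T'\to T$. The distance from $P_0$ to $P_n$ is at most $2d$, because $P$ obeys $a$. It is at least $2d$, because $Y$ is nonempty.

The reflection $i\mapsto n-i$ induces an involution of $T'$ fixing $P_m$. Let $z$ be the first fixed vertex on the geodesic from $P_0$ to $P_m$. The segment from $P_0$ to $z$, followed by its reflection, does not backtrack. So $z$ is reached after exactly $d$ steps. The rest of the geodesic joins two fixed vertices, and so is fixed.

Choose a diagram on $m$ points that $P_0,\dots,P_m$ obeys with geodesic skeleton. Adjoin its mirror image, and join each ray after the $d$-th to its own mirror image. The result is a symmetric diagram $b$ with $2d$ rays, and $P$ obeys it. Hence $Y\subseteq K^b$, which proves (d). ∎

Finally, the $K^a$ cover $\mathcal B$, so (c) and (d) show that the $K^{\dot a}$ cover $\mathcal B^D$. By (b) they are distinct closed irreducible subvarieties of the same dimension. They are therefore the components, and Theorem B is proved. ∎

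## 7. Comparison with the printed statements

**Type A.** Our $M^a$ is the variety defined in [ILW1, §3], which uses only the cups. That paper also lists $B_iA_i=0$ as the quiver form of a ray relation with $c\ge1$. This fails when $\dim V_i\ge3$, since $B_iA_i$ is induced by $x$ and has at most two Jordan blocks. An example is $n=7$ with cups $(1,2),(4,5),(6,7)$ and $i=3$. Lemmas 1 and 3 give instead the relation $A^cB^{n-k-i+c}\Gamma e=0$, which holds automatically on $M^a$.

**Type D.** Our statement differs from the printed one in four places.

1. *Signs in $\Theta$.* The formula in [ILW1, §5.2] omits the signs that come from the orientation in [HL]. Without them the theorem fails. For type $(2,2)$ and nested cups, $B_1$ and $A_2$ are surjective with equal kernels, and $A_1B_1=B_2A_2$. So every point of this two-dimensional component is isomorphic to its unsigned mirror image, whereas $\dim\mathcal B^D=1$.

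2. *The core.* The last assertion of Theorem B is printed with $M^\Theta$. It must be read with $\mathcal L^\Theta$, since every $K^{\dot a}$ lies in the Springer fibre.

3. *A sign in $\beta$.* For $d>0$, our form on the $e$-block is $(-1)^{d-1}$ times the printed one. The two forms are equivalent by rescaling $e$, but the sign is needed for the spaces in (D3) to be isotropic. For type $(5,1)$, the printed form gives $\beta(v,v)=2$ for $v=f_1\pm e_3$.

4. *Marked cups.* We define $K^{\dot a}$ by its flag relations, as the published version [ILW3] does. The quiver relations in [ILW1, §6.1] impose only $p_{i-1}\ne p_j$ at a marked cup, which is too weak. For type $(4,4)$ with two marked cups, they allow $p_4=p_0$ with $p_2\notin S$. By Lemma 2, the full condition on $\mathcal L^\Theta$ is that (3) fails for $(i,j)$ and, if $j<m$, holds for $(j+1,n-j)$.
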